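\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\G}{\mathsf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{assumptions}[thm]{ASSUMPTIONS}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[The Markov gap of a Chern insulator]{Positivity of the Markov gap in the ground state of a Chern insulator under arbitrary local unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Markov gap of two adjacent regions in the ground state of a Chern insulator cannot be removed by unitary operators acting around the two trijunctions. These may be arbitrary many-body unitaries of arbitrarily large range. The lower bound, $10^{-7}\sqrt{|\nu|}$, depends only on the Chern number $\nu$. This proves for Chern insulators that the infrared Markov gap of Siva, Zou, Soejima, Mong and Zaletel is strictly positive. We do not reach the value $\frac{|\nu|}{3}\ln 2$ that they conjecture. A bound of the same kind holds for the entanglement of purification. The proof shows that a small Markov gap would force two modular flows to commute, whereas a Schatten-norm estimate and the Helton--Howe trace formula show that they commute only up to a non-trivial phase.
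\end{abstract}

\maketitle

\section{Introduction}

Our subject is a system of non-interacting fermions on the square lattice with the Fermi energy in a spectral gap. The single-particle Hilbert space is $\hh:=\ell^2(\Z^2;\mathbb C^N)$. The ground state is the gauge-invariant quasi-free state $\omega_P$ whose two-point function is the Fermi projection $P$. A set $X\subset\Z^2$ and its coordinate projection are denoted by the same letter, and $X^\perp:=1-X$. If the plane is cut into three sectors $U,V,E$, listed counterclockwise, then
\begin{equation}\label{Chern}
\nu:=12\pi\ii\,\tr\big(PUPVPEP-PUPEPVP\big)
\end{equation}
is an integer that does not depend on the sectors or on their apex \cite[Appendix C]{Kitaev}. It is the Chern number of $P$.

For a state of finitely many fermionic modes, let $\rho_X$ be its marginal on a set $X$ of modes and let $S(X):=-\tr\rho_X\ln\rho_X$. We write $XY$ for a disjoint union. The conditional mutual information is
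\[
I(X:Z|Y):=S(XY)+S(YZ)-S(Y)-S(XYZ),
\]
and $I(X:Z):=I(X:Z|\emptyset)$. All our states are even, so these numbers are non-negative by strong subadditivity \cite{AM}.

Let $A$ and $B$ be adjacent regions. By a \emph{purification} of $\rho_{AB}$ we mean two further finite sets $C,D$ of fermionic modes together with a unit vector $\Psi$ of definite parity in the Fock space of $ABCD$ whose marginal on $AB$ is $\rho_{AB}$. The canonical purification \cite{DF} is $\sqrt{\rho_{AB}}$, read as a vector on the modes $A,B,B^*,A^*$ in this order. It defines the \emph{Markov gap} \cite{ZSSMZ,HPS},
\begin{equation}\label{def h}
\mathsf h(A:B):=S(BB^*)-I(A:B)=I(A:B^*|B)=I(B:A^*|A).
\end{equation}
The infimum of $S(BC)$ over all purifications is the entanglement of purification $E_P(A:B)$. Following \cite{ZSSMZ} we put $\mathsf g(A:B):=2E_P(A:B)-I(A:B)$. Both $\mathsf h$ and $\mathsf g$ measure entanglement that is shared by $A$, $B$ and the rest of the system and cannot be reduced to pairs.

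The three regions meet at two points, the trijunctions, and $\mathsf h$ depends on the microscopic details there. To remove this dependence, Siva, Zou, Soejima, Mong and Zaletel \cite{SZSMZ} minimize $\mathsf h$ over all unitaries (``smoothers'') supported in two discs around these points. They then let the radius of the discs tend to infinity, keeping $A$ and $B$ large compared with it, and call the limit $\mathsf h_{\rm IR}$. They conjecture that $\mathsf h_{\rm IR}$ is non-zero exactly when the edge of the system cannot be gapped. For a Chern insulator the conjectured value is
\begin{equation}\label{conjecture}
\mathsf h_{\rm IR}=\frac{|\nu|}{3}\ln2 .
\end{equation}
Their evidence for \eqref{conjecture} is a heuristic reduction to the edge theory and a numerical minimization over smoothers with quadratic generators. The value was also obtained from a conformal description of the junction in \cite{LSKR}. Li, Lin, Alavirad and McGreevy \cite{LLAM} argue from exact entanglement-bootstrap axioms that a related minimum is positive whenever the edge cannot be gapped.

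We know of no proof that $\mathsf h_{\rm IR}>0$ for any Chern insulator when the smoothers are unrestricted, as they are in the definition. There are two obstacles. The smoothed state is not quasi-free, so its entropies are not traces of single-particle operators. Moreover, the smoothers act on spaces of unbounded dimension, so an argument that excludes $\mathsf h=0$ gives no bound in the limit. In this paper we prove $\mathsf h_{\rm IR}>0$.

Our starting point is the method by which Ferro, Pfeiffer and Spitzer \cite{FPS} computed the mutual information of Dirac fermions on the line. They split a singular test function into a smooth part and a remainder. The remainder is controlled by a Schatten quasi-norm, with small exponent, of an off-diagonal block of $P$. For the smooth part they pass from $XPX$ to $PXP$, where an exact trace formula is available. We carry out these three steps for the entropy function and, more importantly, for the discontinuous function $\lambda\mapsto\lambda^{\ii t}$. We do so in a strip between the trijunctions, which the smoothers do not touch.

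The trace formula used in \cite{FPS} is Widom's. Here it is the following one. Let $u,v$ be bounded self-adjoint operators with trace-class commutator. Helton and Howe \cite{HH} proved that there is a compactly supported finite signed measure $\mathfrak m$ on $\mathbb R^2$ with
\begin{equation}\label{HH}
\tr\,[f(u),g(v)]=\frac1{2\pi\ii}\int f'(\xi)\,g'(\zeta)\,\dd\mathfrak m(\xi,\zeta)
\end{equation}
for all polynomials $f,g$. On each component of the complement of the essential spectrum of $u+\ii v$, the measure $\mathfrak m$ is a constant multiple of Lebesgue measure \cite{HH}. It is absolutely continuous everywhere \cite{CP}. We also need the identity of Pincus, Helton and Howe \cite{HH},
\begin{equation}\label{Pincus}
\det\big(\ee^{T_1}\ee^{T_2}\ee^{-T_1}\ee^{-T_2}\big)=\exp\tr\,[T_1,T_2],
\end{equation}
which holds for bounded operators $T_1,T_2$ with trace-class commutator.

Information is carried from the trijunction to the strip by modular flows. For a unit vector $\varphi$ of definite parity and a set $X$ of modes, let
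\begin{equation}\label{def F}
F_X^t\varphi:=\rho_X(\varphi)^{\ii t}\,\varphi,\qquad t\in\mathbb R .
\end{equation}
Here $\rho_X(\varphi)$ is the marginal of $\varphi$ itself, and $\rho^{\ii t}:=1$ on $\ker\rho$. These non-linear maps are the instantaneous modular flows of Li, Lin, McGreevy and Shi \cite{LLMS}. They used them, together with exact Markov conditions, to show that a strict area law is incompatible with chirality. The infinitesimal commutator of two flows is the modular commutator of Kim, Shi, Kato and Albert \cite{KSKA}. It was evaluated for free fermions by Fan, Zhang and Gu \cite{FZG}, and its stability under approximate Markov conditions is studied in \cite{Yang}. We work at finite times instead, because all estimates can then be made independent of the dimension.

Distances are measured in the maximum norm. Rectangles are given in units of a large integer $L$, that is, $[a,b)\times[c,d)$ stands for $\{x\in\Z^2: aL\le x_1<bL,\ cL\le x_2<dL\}$.

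\begin{assumptions}\label{assump}\leavevmode
\begin{enumerate}
\item $P$ is an orthogonal projection on $\hh$ with $\|P(x,y)\|\le K_0\,\ee^{-\kappa|x-y|}$ for some $K_0,\kappa>0$.
\item The regions are the squares $A:=[-40,0)\times[-20,20)$ and $B:=[0,40)\times[-20,20)$.
\item The smoothers $\mathcal U_+$ and $\mathcal U_-$ are even unitary operators on the Fock spaces of $\Lambda_+:=[-40,40)\times[10,40)$ and $\Lambda_-:=[-40,40)\times[-40,-10)$. With $\mathcal U:=\mathcal U_+\mathcal U_-$, the density matrix $\rho_{AB}$ is the marginal of $\omega_P(\mathcal U^*\cdot\,\mathcal U)$.
\end{enumerate}
\end{assumptions}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The first condition holds for every short-range Hamiltonian with the Fermi energy in a gap \cite{CT}. Periodicity is not required.
\item The trijunctions are the points $(0,\pm20L)$, and $\Lambda_\pm$ contain discs of radius about $10L$ around them. The smoothers need not be quasi-free and need not conserve the particle number.
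\end{enumerate}
\end{remarks}

We can now state the theorem.

\begin{thm}\label{main}
Under Assumptions \ref{assump} there is an $L_0$, depending only on $P$, such that for all $L\ge L_0$, all smoothers and every purification of $\rho_{AB}$,
\begin{equation}\label{main inequality}
I(A:C|B)+I(B:D|A)\ge 2\cdot10^{-7}\sqrt{|\nu|}\,.
\end{equation}
\end{thm}

The proof is completed in Section \ref{section 3}. The theorem has the following consequence.

\begin{cor}\label{corollary}
For $L\ge L_0$ and all smoothers,
\[
\mathsf h(A:B)\ge10^{-7}\sqrt{|\nu|},\qquad \mathsf g(A:B)\ge2\cdot10^{-7}\sqrt{|\nu|}\,.
\]
In particular, $\mathsf h_{\rm IR}>0$ whenever $\nu\ne0$.
\end{cor}

\begin{proof}
For the canonical purification, the left-hand side of \eqref{main inequality} equals $2\mathsf h(A:B)$ by \eqref{def h}. For a general purification it equals $2S(BC)-I(A:B)-I(C:D)$, since complementary sets have the same entropy. This is at most $2S(BC)-I(A:B)$, and we take the infimum.
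\end{proof}

\section{Trace-class properties}\label{section 2}

This section concerns quasi-free states only. From now on $L$ is large and $|s|,|t|\le1$. The letter $K$ denotes constants that depend only on $P$. We write $\|\cdot\|_p$ for the Schatten (quasi-)norms. For $p\le1$ they satisfy $\|T_1+T_2\|_p^p\le\|T_1\|_p^p+\|T_2\|_p^p$.

Let $\Lambda:=[-40,40)^2$. A subset of $\Z^2$ is \emph{admissible} if it or its complement is a union of squares $[j,j+1)\times[k,k+1)\subset\Lambda$ with $j,k\in\Z$. The number of admissible sets does not depend on $L$.

\subsection{Removing the singularities}

We fix the three scales
\[
\eta:=L^{-2/3},\qquad\delta:=\eta^2,\qquad\mu:=L^{-3/4}.
\]
The functions $\lambda^{\ii t}$ and $h_1(\lambda):=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$ on $[0,1]$ are replaced by
\[
\gamma_t(\lambda):=\Big(\frac{\lambda+\delta}{1+\delta}\Big)^{\ii t}\quad\text{and}\quad \tilde h_1(\lambda):=k(\lambda)+k(1-\lambda),\quad\text{where}\quad k(\lambda):=-\lambda\ln\frac{\lambda+\delta}{1+\delta}.
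\]
Since $\ln(1+y)\le\frac87y^{7/8}$ for $y\ge0$, we have
\begin{equation}\label{remainder}
0\le h_1(\lambda)-\tilde h_1(\lambda)\le3\,\delta^{7/8}\big(\lambda(1-\lambda)\big)^{1/8}.
\end{equation}

A \emph{frame} is an operator $\Phi$ on $\hh$ with $\Phi^*\Phi=P$. For any $X\subset\Z^2$,
\begin{equation}\label{def G}
\G_X^t\Phi:=X\Phi\,\gamma_t(\Phi^*X\Phi)+X^\perp\Phi\,\gamma_t(\Phi^*X^\perp\Phi)
\end{equation}
is again a frame. It does not change if $X$ is replaced by its complement.

The space $\hh_0:=\Lambda\hh+P\Lambda\hh$ is finite-dimensional and invariant under $P$. Consider a frame $\Phi$ obtained from $P$ by applying \eqref{def G} finitely often with admissible sets. It maps $\hh_0$ into itself and, because $\gamma_t(1)=1$, it agrees with $P$ on $\hh_0^\perp$. With a fixed orthonormal basis $e_1,\dots,e_n$ of $P\hh_0$ we set
\[
\psi_\Phi:=\Phi e_1\wedge\dots\wedge\Phi e_n,\qquad\text{so that}\qquad\langle\psi_{\Phi'},\psi_\Phi\rangle=\det(1-P+\Phi'^*\Phi).
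\]
The modes in $\hh_0\ominus\Lambda\hh$ are counted as lying in the complement of $\Lambda$. The vector $\psi_P$ has the same marginal on $\Lambda$ as $\omega_P$.

The operators $X\Phi\Phi^*X$ and $\Phi^*X\Phi$ have the same non-zero eigenvalues. Hence $S(X)=\tr h_1(\Phi^*X\Phi)$ in the state $\psi_\Phi$.

\begin{lemma}\label{Schatten}
Let $X,Y$ be admissible, and let $\Phi=P$ or $\Phi=\G_Y^sP$. Then
\begin{gather}
\|X\Phi\Phi^*X^\perp\|_{1/4}^{1/4}\le KL,\qquad 0\le\tr\,(h_1-\tilde h_1)(\Phi^*X\Phi)\le KL^{-1/6},\label{Sp}\\
\|F_X^t\psi_\Phi-\psi_{\G_X^t\Phi}\|^2\le KL^{-1/6}.\label{F versus G}
\end{gather}
If $X\subset\Lambda$, then $\psi_{\G_X^t\Phi}=\mathcal V\psi_\Phi$ with an even unitary $\mathcal V$ on the Fock space of $X$.
\end{lemma}

\begin{proof}
For $p=1/4$ we have $\|XPX^\perp\|_p^p\le N\sum_{x\in X,\,y\notin X}\|P(x,y)\|^p\le KL$.

Now let $\Phi=\G_Y^sP$. Then $\Phi=WP$ with the unitary $W:=Y\gamma_s(YPY)+Y^\perp\gamma_s(Y^\perp PY^\perp)$. Conjugation by $W$ leaves the diagonal blocks $YPY$ and $Y^\perp PY^\perp$ unchanged and multiplies the two off-diagonal blocks by unitaries. Therefore $\|\Phi\Phi^*-P\|_p^p\le4\|YPY^\perp\|_p^p\le KL$, and the first estimate follows.

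The non-zero singular values of $X\Phi\Phi^*X^\perp$ are the non-zero numbers $\sqrt{\lambda_j(1-\lambda_j)}$, where $\lambda_j$ runs through the eigenvalues of $\Phi^*X\Phi$. So \eqref{remainder} and $\delta^{7/8}L=L^{-1/6}$ give the second estimate.

For the remaining claims we may assume $X\subset\Lambda$. Let $n_j$ be the occupation numbers of an eigenbasis of $X\Phi\Phi^*X$ in $X\hh$, with eigenvalues $\lambda_j$. Then $\rho_X=\prod_j[\lambda_jn_j+(1-\lambda_j)(1-n_j)]$. Put
\[
\mathcal V:=\prod_j\big[\gamma_t(\lambda_j)n_j+\gamma_t(1-\lambda_j)(1-n_j)\big].
\]
To see that $\mathcal V\psi_\Phi=\psi_{\G_X^t\Phi}$, take the $e_i$ to be eigenvectors of $\Phi^*X\Phi$, write $\Phi e_i=X\Phi e_i+X^\perp\Phi e_i$, and expand the wedge product. Finally,
\[
\langle F_X^t\psi_\Phi,\mathcal V\psi_\Phi\rangle=\prod_jz_j,\qquad z_j:=\lambda_j^{1-\ii t}\gamma_t(\lambda_j)+(1-\lambda_j)^{1-\ii t}\gamma_t(1-\lambda_j).
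\]
Here $|z_j|\le1$ and $|1-z_j|\le|t|\,(h_1-\tilde h_1)(\lambda_j)$. The left-hand side of \eqref{F versus G} is at most $2\sum_j|1-z_j|$, and \eqref{Sp} finishes the proof.
\end{proof}

\subsection{Locality for the smooth functions}

The next lemma is a Combes--Thomas estimate \cite{CT} in a form that can be iterated. We write $1_x$ for the projection onto the site $x$.

\begin{lemma}\label{locality}
Let $T$ be built from $P$ and sets $X_1,\dots,X_r\subset\Z^2$ by a fixed finite number of sums, products and adjoints, and of the operations
\[
T_0\mapsto T_0\gamma_t(T_0^*T_0),\qquad T_0\mapsto k(T_0^*T_0)
\]
applied to contractions. Let $T'$ be the same expression in sets $X_1',\dots,X_r'$. Let $\Sigma$ be the set of sites at which some $X_i$ differs from $X_i'$. Then
\[
\|(T-T')1_x\|+\|1_x(T-T')\|\le KL^K\ee^{-\mu\dist(x,\Sigma)},\qquad x\in\Z^2 .
\]
\end{lemma}

\begin{proof}
For a bounded real $1$-Lipschitz function $w$ on $\Z^2$, put $T_w:=\ee^{\mu w}T\ee^{-\mu w}$. We prove by induction over the construction of $T$ that
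\begin{enumerate}
\item[(a)] $\|T_w-T\|\le K\mu(\ln L)^K$,
\item[(b)] $\|(T-T')\ee^{\mu w}\|+\|\ee^{\mu w}(T-T')\|\le KL^K$ if $w$ vanishes on $\Sigma$.
\end{enumerate}
The lemma is (b) with $w=\min\{\dist(\cdot,\Sigma),\dist(x,\Sigma)\}$.

Both claims are clear for the $X_i$. For $P$, claim (a) follows from the Schur test and (b) is trivial. Both are preserved by sums, products and adjoints.

The results of the two remaining operations are blocks of $f(\mathbf D)$, where
\[
\mathbf D:=\begin{pmatrix}0&T_0\\T_0^*&0\end{pmatrix},\qquad f(\sigma):=\sigma\gamma_t(\sigma^2)\quad\text{or}\quad f(\sigma):=k(\sigma^2).
\]
On the set $\{|\mathrm{Re}\,\sigma|\le2,\ |\mathrm{Im}\,\sigma|\le(\eta+|\mathrm{Re}\,\sigma|)/4\}$ we have $\mathrm{Re}\,\sigma^2+\delta\ge(\eta+|\sigma|)^2/K$. Hence $f$ is analytic there, and $|f(\sigma)|\le K|\sigma|$. On the boundary $\Gamma$ of this set, $\|(\sigma-\mathbf D)^{-1}\|\le K/(\eta+|\sigma|)$. The same bound holds for $\mathbf D_{\pm w}$, because $\|\mathbf D_{\pm w}-\mathbf D\|=o(\eta)$ by (a). Cauchy's formula and the resolvent identity give
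\[
\|f(\mathbf D)_w-f(\mathbf D)\|\le K\|\mathbf D_w-\mathbf D\|\int_\Gamma\frac{|\sigma|\,|\dd\sigma|}{(\eta+|\sigma|)^2}\le K\|\mathbf D_w-\mathbf D\|\ln L,
\]
which is (a). For (b) we insert
\[
\big[(\sigma-\mathbf D)^{-1}-(\sigma-\mathbf D')^{-1}\big]\ee^{\mu w}=(\sigma-\mathbf D)^{-1}(\mathbf D-\mathbf D')\,\ee^{\mu w}\,(\sigma-\mathbf D'_{-w})^{-1}
\]
and its mirror image into Cauchy's formula.
\end{proof}

We call a quantity \emph{negligible} if it is $O(L^{-n})$ for every $n$. Note that $\mu L=L^{1/4}$ and that $\|T\|_1\le N\sum_x\|T1_x\|$.

\begin{lemma}\label{CMI}
Let $\Phi$ be as in Lemma \ref{Schatten}. Let $c,m,e$ be disjoint admissible sets with $c\subset\Lambda$ and $\dist(c,e)\ge L$. Then $I(c:e|m)\le KL^{-1/6}$ in the state $\psi_\Phi$.
\end{lemma}

\begin{proof}
By \eqref{Sp}, $I(c:e|m)$ differs by at most $KL^{-1/6}$ from the trace of
\[
\Theta:=H(cm)+H(me)-H(m)-H(cme),\qquad H(X):=k(\Phi^*X\Phi)+k(\Phi^*X^\perp\Phi).
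\]
This expression vanishes if $c$ is replaced by the empty set, and also if $e$ is. By Lemma \ref{locality},
\[
\|\Theta1_x\|\le KL^K\exp\big(-\mu\max\{\dist(x,c),\dist(x,e)\}\big).
\]
The maximum is at least $L/4+\dist(x,c)/2$. Therefore $\|\Theta\|_1$ is negligible.
\end{proof}

\section{Computation of the commutator of two modular flows}\label{section 3}

\subsection{Modular flows and conditional mutual information}

In this subsection $\varphi$ and $\varphi'$ are arbitrary unit vectors of equal, definite parity in a finite-dimensional Fock space. Each $F_X^t$ is a one-parameter group of maps. It commutes with phases, and with even unitaries supported in $X$ or in its complement $X^c$. The Schmidt decomposition gives $F_X^t=F_{X^c}^t$. It follows that
\begin{equation}\label{laminar}
F_X^tF_Y^s=F_Y^sF_X^t\quad\text{if $X$ and $Y$ are disjoint or nested.}
\end{equation}

We need two estimates that do not involve the dimension. The first is a special case of a theorem of Andersson, Carlsson and Perfekt \cite{ACP}. The second uses the interpolation method of Wilde \cite{Wilde} and Junge et al.\ \cite{JRSWW}, but keeps the other boundary line of the strip. Both are proved in the appendix.

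\begin{lemma}\label{Lipschitz}
$\|F_X^t\varphi-F_X^t\varphi'\|\le\ee^{|t|}\|\varphi-\varphi'\|$.
\end{lemma}

\begin{lemma}\label{Markov}
Let $X_1,X_2,X_3$ be disjoint, and write $F_{12}$ for $F_{X_1X_2}$ and so on. Then the function $\varepsilon(t):=\|F_{12}^t\varphi-F_2^tF_{123}^tF_{23}^{-t}\varphi\|$ satisfies
\[
\frac\pi2\int_{\mathbb R}\frac{\varepsilon(t)^2}{\sinh^2(\pi t)}\,\dd t\le I(X_1:X_3|X_2).
\]
\end{lemma}

\begin{lemma}\label{moves}
In the same notation, with $I:=I(X_1:X_3|X_2)$ and $0<\tau\le1/4$,
\begin{gather}
\int_{-\tau}^\tau\big\|F_{123}^t\varphi-F_{12}^tF_2^{-t}F_{23}^t\varphi\big\|^2\,\dd t\le2I,\label{glue}\\
\int_{-\tau}^\tau\int_{-\tau}^\tau\big\|F_{12}^tF_{23}^s\varphi-F_{23}^sF_{12}^t\varphi\big\|^2\,\dd s\,\dd t\le2650\,\tau^3I.\label{commute}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{laminar}, $\mathcal P^t:=F_2^tF_{123}^t$ is a group that commutes with $F_{12}$ and with $F_{23}$. The function $\varepsilon'(t):=\|F_{23}^t\varphi-\mathcal P^tF_{12}^{-t}\varphi\|$ obeys the same bound as $\varepsilon$, by the symmetry $X_1\leftrightarrow X_3$.

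Apply $F_{12}^tF_2^{-t}$ to the two vectors in the definition of $\varepsilon'$. This shows that the norm in \eqref{glue} is at most $\ee^{2|t|}\varepsilon'(t)$. Since $\frac2\pi\ee\sinh^2(\pi/4)<2$, we obtain \eqref{glue}.

Next,
\[
F_{12}^tF_{23}^s\varphi\approx F_{12}^t\mathcal P^sF_{12}^{-s}\varphi=\mathcal P^sF_{12}^{t-s}\varphi\approx\mathcal P^tF_{23}^{s-t}\varphi=F_{23}^s\mathcal P^tF_{23}^{-t}\varphi\approx F_{23}^sF_{12}^t\varphi.
\]
The three errors are at most $\ee^{2\tau}$ times $\varepsilon'(s)$, $\varepsilon(t-s)$ and $\varepsilon(t)$, respectively. The integrals of $\varepsilon^2$ and $\varepsilon'^2$ over $[-2\tau,2\tau]$ are at most $\frac2\pi\sinh^2(2\pi\tau)I$. So the left-hand side of \eqref{commute} is at most $\frac{36}\pi\tau\,\ee^{4\tau}\sinh^2(2\pi\tau)I$. It remains to use $\ee^{4\tau}\le\ee$ and $\sinh(2\pi\tau)\le4\tau\sinh(\pi/2)$.
\end{proof}

\subsection{The quasi-free commutator and the Helton--Howe formula}

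Let $Z$ consist of two staggered rectangles, one on either side of the line $x_1=0$:
\begin{equation}\label{def Z}
Z:=\big([-2,0)\times[-4,0)\big)\cup\big([0,2)\times[-6,-2)\big).
\end{equation}
We also put $Z^+:=[-3,3)\times[-7,1)$ and $R_0:=B\cap Z^+$.

\begin{prop}\label{phase}
Uniformly in $|s|,|t|\le1$,
\[
\lim_{L\to\infty}\big\|F_Z^tF_{R_0}^s\psi_P-\ee^{\ii\pi\nu st/3}F_{R_0}^sF_Z^t\psi_P\big\|=0 .
\]
\end{prop}

\begin{proof}
For arbitrary $Z',R'\subset\Z^2$, define the contraction
\[
M(Z',R'):=1-P+\big(\G_{R'}^s\G_{Z'}^tP\big)^*\big(\G_{Z'}^t\G_{R'}^sP\big).
\]
By \eqref{F versus G} and Lemma \ref{Lipschitz}, it suffices to show that $M:=M(Z,R_0)$ satisfies $\det M\to\ee^{\ii\pi\nu st/3}$. We call the four sets $Z'\cap R'$, $Z'\setminus R'$, $R'\setminus Z'$ and $(Z'\cup R')^c$ the \emph{cells} of the pair $(Z',R')$.

\emph{Pairs with an empty cell.} Suppose that one cell is empty. Then there are disjoint sets $U\in\{Z',Z'^c\}$ and $V\in\{R',R'^c\}$. Let $E:=(U\cup V)^c$. On the range of $P$ put
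\[
u:=PUP,\qquad v:=PVP,\qquad\alpha:=\gamma_t(1-u),\qquad\beta:=\gamma_s(1-v).
\]
The frame $\Phi=\G_U^tP=UP\gamma_t(u)+U^\perp P\alpha$ satisfies $\Phi^*V\Phi=\alpha^*v\alpha$. Therefore
\[
\G_V^s\G_U^tP=\Xi\,\beta\alpha,\qquad\text{where}\quad\Xi:=UP\gamma_t(u)\alpha^*+VP\gamma_s(v)\beta^*+EP .
\]
By symmetry, $\G_U^t\G_V^sP=\Xi\,\alpha\beta$. Since $\Xi^*\Xi=P$, we get
\begin{equation}\label{three cells}
M(Z',R')=(1-P)\oplus\alpha^*\beta^*\alpha\beta .
\end{equation}
If at most two cells are non-empty, then $\alpha$ and $\beta$ commute, and $M(Z',R')=1$.

\emph{Three sectors.} Suppose in addition that $U,V,E$ are two quadrants and a half-plane, listed counterclockwise. Let $e:=PEP=1-u-v$, and let $d(x)$ be the largest of the distances from $x$ to $U$, $V$ and $E$. Then $d(x)$ grows linearly with the distance from the apex. The norms $\|uve\,1_x\|$ and $\|[u,v]1_x\|$ decay exponentially in $d(x)$; for the second one, use $[u,v]=[v,e]=[e,u]$. So $uve$ and $[u,v]$ are trace class.

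Modulo compact operators, $u,v,e$ thus commute, are non-negative and have product zero. Hence the essential spectrum of $u+\ii v$ lies in the boundary of the triangle $\Delta:=\{\xi,\zeta>0,\ \xi+\zeta<1\}$. The measure in \eqref{HH} is therefore a constant $n$ times Lebesgue measure on $\Delta$. The choice $f(\xi)=\xi^2/2$, $g(\zeta)=\zeta$ gives
\[
\frac{n}{12\pi\ii}=\tr\big(u[u,v]\big)=\tr\big(u[v,e]\big)=\frac{\nu}{12\pi\ii},
\]
by \eqref{Chern}. So $n=\nu$.

Formula \eqref{HH} extends to $f(\lambda)=g(\lambda)=\ln\frac{1-\lambda+\delta}{1+\delta}$, whose power series converges geometrically on $[0,1]$. We have $\alpha=\ee^{\ii tf(u)}$ and $\beta=\ee^{\ii sf(v)}$. By \eqref{Pincus} and \eqref{three cells},
\begin{equation}\label{one junction}
\det M(Z',R')=\exp\Big(\frac{\ii\nu st}{2\pi}\int_\Delta\frac{\dd\xi\,\dd\zeta}{(1-\xi+\delta)(1-\zeta+\delta)}\Big)\longrightarrow\ee^{\ii\pi\nu st/12},
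\end{equation}
because the integral tends to $-\int_0^1\frac{\ln\xi}{1-\xi}\,\dd\xi=\pi^2/6$.

\emph{The pair $(Z,R_0)$.} Three of its cells meet only at the four points $p_j:=(0,-2jL)$, $j=0,1,2,3$. Within distance $L-1$ of $p_j$, the pair coincides with a pair $(Z_j,R_j)$ that has three sectors as cells. In compass directions they are as follows.
\[
\begin{array}{c|ccc}
j&U&V&E\\\hline
0&Z_0=\text{south-west}&R_0\text{-side, east}&\text{north-west}\\
1&Z_1^c=\text{north-east}&\text{west}&\text{south-east}\\
2&Z_2^c=\text{south-west}&R_0\text{-side, east}&\text{north-west}\\
3&Z_3=\text{north-east}&\text{west}&\text{south-east}
\end{array}
\]
In each row $V$ is a half-plane bounded by $x_1=0$, and the order $U,V,E$ is counterclockwise. So \eqref{one junction} applies to each of the four corresponding unitaries, which we call $M_j$.

Let $Q_j$ be the square of radius $L/2$ around $p_j$. We apply Lemma \ref{locality} three times.
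\begin{itemize}
\item For $x\in Q_j$ it shows that $\|(M-M_j)1_x\|$ is negligible.
\item For $x\notin\bigcup_jQ_j$, at most two cells of $(Z,R_0)$ occur within distance $\max\{L/4,\dist(x,Z^+)-1\}$ of $x$. We may therefore compare with a pair that has only two cells. It follows that the sum of $\|(M-1)1_x\|$ over these $x$ is negligible.
\item In the same way, $Q_j^\perp(M_j-1)$ and $(M_j-1)Q_j^\perp$ are negligible in trace norm.
\end{itemize}
Consequently $M-1-\sum_j(M_j-1)$ is negligible in trace norm, and so is $(M_i-1)(M_j-1)$ for $i\ne j$. Hence $\|M-M_0M_1M_2M_3\|_1\to0$.

For contractions $T,T'$ that differ from $1$ by trace-class operators one has $|\det T-\det T'|\le\|T-T'\|_1$. Thus $\det M\to(\ee^{\ii\pi\nu st/12})^4$, as claimed.
\end{proof}

\subsection{From the trijunction to the strip}

We use two sets that contain the upper part $Y_0:=[-40,40)\times[4,20)$ of $A\cup B$ and end in a tail along the interface:
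\begin{align*}
Y_1&:=Y_0\cup\big([-2,0)\times[-4,4)\big)\cup\big([0,2)\times[-6,4)\big),\\
Y_2&:=Y_0\cup\big([-2,0)\times[2,4)\big).
\end{align*}
The tail of $Y_1$ ends on the side of $B$, and that of $Y_2$ on the side of $A$. With $Z$ from \eqref{def Z} we have the disjoint union
\[
Y_1=Y_2\cup Z\cup a\cup b,\qquad a:=[-2,0)\times[0,2),\quad b:=[0,2)\times[-2,4).
\]
If the left-hand side of \eqref{main inequality} is small, then the flows of both $Y_1$ and $Y_2$ nearly commute with the flow of $BC$. The pieces $a$ and $b$ do not affect this commutator, but $Z$ contributes the phase of Proposition \ref{phase}. We now make this precise.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\nu\ne0$. Let $\Psi$ be a purification, and put $R:=BC$ and $\tau:=1/(4\sqrt{|\nu|})$. For two vector-valued functions of $(s,t)\in[-\tau,\tau]^2$ we write $\varphi\simeq\varphi'$ if
\[
\iint\|\varphi-\varphi'\|^2\,\dd s\,\dd t\to0\quad\text{as }L\to\infty,
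\]
uniformly in the smoothers and the purification. By Lemma \ref{Lipschitz}, this relation is preserved when a flow is applied to both sides.

We use the following shielding argument, which is familiar from the entanglement bootstrap \cite{SKK}. Let $c\subset c^+\subset A\cup B$ be admissible with $\dist(c,\Z^2\setminus c^+)\ge L$. Split $c^+\setminus c$ into admissible sets $m$ and $n$. Suppose that the marginal of a vector $\varphi$ on $c^+$ equals that of $\psi_\Phi$, with $\Phi$ as in Lemma \ref{Schatten}, up to an even unitary on $c$. Then for every $c'\subset c$ and every set $e'$ of modes outside $c^+$,
\begin{equation}\label{shield}
I(c':e'|m)_\varphi\le S(cm)-S(m)+S(cn)-S(n)=I(c:\Z^2\setminus c^+|m)_{\psi_\Phi}\le KL^{-1/6}.
\end{equation}
The first step is strong subadditivity together with the purity of $\varphi$, and the last is Lemma \ref{CMI}. By \eqref{glue}, each instance of \eqref{shield} gives a relation $\simeq$ between flows.

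\emph{Step 1: two small commutators.} Put $d_j(s,t):=\|F_{Y_j}^tF_R^s\Psi-F_R^sF_{Y_j}^t\Psi\|$. We apply \eqref{commute} with $X_1X_2=Y_1$ and $X_2X_3=R$. By the chain rule and strong subadditivity, the relevant conditional mutual information is at most
\[
I(Y_1\cap A:B\setminus Y_1\,|\,Y_1\cap B)+I(A:C|B).
\]
The first term depends only on $\rho_{AB}$, so we may evaluate it in the state $\mathcal U\psi_P$. By the chain rule and strong subadditivity again, it is at most $I(c:e|m)$ with
\[
c:=(Y_1\cap A)\cup\Lambda_+,\qquad m:=(Y_1\cap B)\setminus\Lambda_+,\qquad e:=(B\setminus Y_1)\cup\Lambda_- .
\]
Now $\mathcal U_+$ acts inside $c$ and $\mathcal U_-$ acts inside $e$, so $I(c:e|m)$ has the same value as in $\psi_P$. Since $\dist(c,e)\ge2L$, it is at most $KL^{-1/6}$ by Lemma \ref{CMI}.

The same argument applies to $Y_2$ and $R^c=AD$, with the roles of $A$ and $B$ exchanged, because $\dist(Y_2\cap B,A\setminus Y_2)\ge2L$ and $F_R=F_{R^c}$. Altogether,
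\begin{equation}\label{step 1}
\iint(d_1^2+d_2^2)\,\dd s\,\dd t\le2650\,\tau^3\big(I(A:C|B)+I(B:D|A)\big)+o(1).
\end{equation}

\emph{Step 2: the vector $F_R^s\Psi$ near the interface.} Let $\Omega:=[-8,8)^2$ and $\Omega^+:=[-9,9)^2$. The marginal of $\Psi$ on $\Omega^+$ is that of $\psi_P$. Put $R_*:=B\cap\Omega^+$ and $m:=R_*\setminus\Omega$. We apply \eqref{shield} with $c=\Omega$, $c^+=\Omega^+$, and then \eqref{glue} with $X_1=R\setminus\Omega^+$, $X_2=m$, $X_3=R\cap\Omega$. This gives
\[
F_R^s\Psi\simeq F_{R\setminus\Omega}^sF_m^{-s}F_{R_*}^s\Psi\simeq F_{R\setminus\Omega}^sF_m^{-s}\mathcal V\Psi=:\Psi^s .
\]
Here $\mathcal V$ is the unitary of Lemma \ref{Schatten} for the frame $P$, the set $R_*$ and the time $s$. The second relation follows from \eqref{F versus G}, since $\|F_{R_*}^s\Psi-\mathcal V\Psi\|$ depends only on the marginal on $R_*$.

The two outer flows act by unitaries outside $\Omega$. So the marginal of $\Psi^s$ on $\Omega$ is that of $\psi_\Phi$ with $\Phi=\G_{R_*}^sP$. Hence \eqref{shield} holds for both $\varphi=\Psi$ and $\varphi=\Psi^s$ whenever $c^+\subset\Omega$.

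\emph{Step 3: building $Y_1$ from $Y_2$.} Let $\varphi\in\{\Psi,\Psi^s\}$. We use \eqref{shield} and \eqref{glue} three times.

First take $c=Z$, $c^+=Z^+$ and $m=\emptyset$. Since $Y_2\cap Z^+=\emptyset$,
\[
F_{Y_2Z}^t\varphi\simeq F_Z^tF_{Y_2}^t\varphi .
\]

Next take $c=a$, $c^+=[-3,1)\times[-1,3)$ and $m=(Y_2\cup Z)\cap c^+$. Then $a\cup m\subset A$, and
\[
F_{Y_2Za}^t\varphi\simeq F_{am}^tF_m^{-t}F_{Y_2Z}^t\varphi .
\]

Finally take $c=b$ and $c^+=[-1,3)\times[-3,5)$, and condition on $n:=c^+\setminus Y_1$. Since $c^+\cap A\subset Y_1$, we have $b\cup n\subset B$. The complement of $Y_2Za$ is $b\cup Y_1^c$. Therefore
\[
F_{Y_2Za}^t\varphi=F_{b\cup Y_1^c}^t\varphi\simeq F_{bn}^tF_n^{-t}F_{Y_1^c}^t\varphi=F_{bn}^tF_n^{-t}F_{Y_1}^t\varphi .
\]

We combine the three relations and use Step 2 to replace $\Psi^s$ by $F_R^s\Psi$. The result is
\begin{equation}\label{step 3}
F_{Y_1}^t\varphi\simeq\mathcal Q^tF_Z^tF_{Y_2}^t\varphi\quad\text{for }\varphi\in\{\Psi,F_R^s\Psi\},\qquad\mathcal Q^t:=F_n^tF_{bn}^{-t}F_{am}^tF_m^{-t}.
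\end{equation}
Each of the four sets in $\mathcal Q^t$ is contained in $R$ or disjoint from $R$. By \eqref{laminar}, $\mathcal Q^t$ commutes with $F_R^s$.

\emph{Step 4: the phase.} Let $\chi:=F_{Y_2}^t\Psi$. Its marginal on $Z^+$ is that of $\psi_P$. So \eqref{shield} applies with $c=Z$, $c^+=Z^+$ and $m_0:=R_0\setminus Z$, both to $\varphi=\chi$ and to $\varphi=F_Z^t\chi$. For these two vectors, \eqref{glue} in the variable $s$ gives
\[
F_R^s\varphi\simeq\mathcal S^sF_{R_0}^s\varphi,\qquad\mathcal S^s:=F_{R\setminus Z}^sF_{m_0}^{-s}.
\]
The map $\mathcal S^s$ commutes with $F_Z^t$. The norm in Proposition \ref{phase} depends only on the marginal on $Z^+$, so the proposition holds with $\chi$ in place of $\psi_P$. With $\theta:=\pi\nu st/3$ we obtain
\begin{equation}\label{step 4}
F_Z^tF_R^s\chi\simeq\mathcal S^sF_Z^tF_{R_0}^s\chi\simeq\ee^{\ii\theta}\mathcal S^sF_{R_0}^sF_Z^t\chi\simeq\ee^{\ii\theta}F_R^sF_Z^t\chi .
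\end{equation}

\emph{Step 5: conclusion.} By \eqref{step 3} and \eqref{step 4},
\[
F_{Y_1}^tF_R^s\Psi\simeq\mathcal Q^tF_Z^tF_{Y_2}^tF_R^s\Psi\qquad\text{and}\qquad\mathcal Q^tF_Z^tF_R^sF_{Y_2}^t\Psi\simeq\ee^{\ii\theta}F_R^sF_{Y_1}^t\Psi .
\]
By Lemma \ref{Lipschitz}, the two middle vectors differ by at most $\ee^{5\tau}d_2$. Hence $|1-\ee^{\ii\theta}|\le d_1+\ee^{5\tau}d_2$, up to a function that tends to zero in $L^2([-\tau,\tau]^2)$. The Cauchy--Schwarz inequality, \eqref{step 1} and $(1+\ee^{5/2})\cdot2650<35000$ yield
\[
\iint|1-\ee^{\ii\theta}|^2\,\dd s\,\dd t\le35000\,\tau^3\big(I(A:C|B)+I(B:D|A)\big)+o(1).
\]
Since $|\theta|\le\pi/48$, we have $|1-\ee^{\ii\theta}|^2\ge0.999\,\theta^2$. So the left-hand side is at least $0.999\cdot\frac{4\pi^2}{81}\nu^2\tau^6\ge0.0019\,\tau^2$. Therefore
\[
I(A:C|B)+I(B:D|A)\ge2.1\cdot10^{-7}\sqrt{|\nu|}-o(1),
\]
uniformly in the smoothers and the purification. This proves the theorem.
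\end{proof}

\section{Discussion of results}

\subsection{The size of the bound}

For a chiral Dirac fermion and four intervals in symmetric position, the Casini--Huerta formula (see \cite{FPS}) gives the mutual information $\frac16\ln2$. The conjectured value \eqref{conjecture} is this number multiplied by $|\nu|$ and by the number of trijunctions.

Corollary \ref{corollary} proves that $\mathsf h_{\rm IR}$ is bounded away from zero by a universal constant and that it diverges with $|\nu|$. It does not prove \eqref{conjecture}, nor linear growth in $|\nu|$. We have not tried to optimize the numerical constant. The square root, however, is inherent in the method. The phase $\pi\nu st/3$ is of order one for times of order $|\nu|^{-1/2}$, and the distance of two unit vectors cannot grow any further.

\subsection{Superconductors}

Consider a pure quasi-free state that does not conserve the particle number and has an exponentially decaying Majorana covariance matrix $\Gamma$. Take two copies of it and combine the two Majorana operators with the same label into one complex fermion. The result is a state $\omega_P$ with $P=\frac12(1+\ii\Gamma)$. Doubling the smoothers and the purification doubles both conditional mutual informations. Hence Theorem \ref{main} and Corollary \ref{corollary} hold with half the constants, where $\nu$ is the Chern number of this $P$. This covers the $p+\ii p$ superconductor, which has $|\nu|=1$.

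\subsection{Where the assumptions are used}

The product form $\mathcal U=\mathcal U_+\mathcal U_-$ is used only in Step 1. It cannot be expected to be dispensable: according to \cite{SZSMZ}, a single unitary that couples the two trijunctions removes the Markov gap.

The quasi-free structure enters only through Lemmas \ref{Schatten} and \ref{CMI} and Proposition \ref{phase}. Sections 3.1 and 3.3 would apply to an interacting ground state for which the corresponding statements were known. We do not know how to derive them from a spectral gap, and for interacting systems the conjecture of \cite{SZSMZ} remains open.

\appendix

\section{Proofs of Lemmas \ref{Lipschitz} and \ref{Markov}}

We order the modes so that the sets in question are consecutive blocks. The Fock space is then an ordinary tensor product. Even operators on a consecutive block act as ordinary tensor factors, and the marginals of vectors of definite parity on such blocks are ordinary partial traces.

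\begin{proof}[Proof of Lemma \ref{Lipschitz}]
Write the Schmidt decompositions across $X$ as $\varphi=\sum_i\sigma_i\,u_i\otimes v_i$ and $\varphi'=\sum_j\sigma_j'\,u_j'\otimes v_j'$. The flow replaces each coefficient $\sigma$ by $f(\sigma)$, where $f(z):=z|z|^{2\ii t}$ and $f(0):=0$. Put
\[
w_{ij}:=\langle u_i,u_j'\rangle\langle v_i,v_j'\rangle,\qquad p_{ij}:=\tfrac12\big(|\langle u_i,u_j'\rangle|^2+|\langle v_i,v_j'\rangle|^2\big).
\]
All row and column sums of $(p_{ij})$ are at most $1$. Since $|w_{ij}|\le p_{ij}$, we can write $w_{ij}=p_{ij}\,\mathbb E\zeta_{ij}$ with random variables $\zeta_{ij}$ on the unit circle. Then
\begin{align*}
\|F_X^t\varphi-F_X^t\varphi'\|^2={}&\sum_{i,j}p_{ij}\,\mathbb E\big|f(\sigma_i)-f(\zeta_{ij}\sigma_j')\big|^2\\
&+\sum_i\Big(1-\sum_jp_{ij}\Big)\sigma_i^2+\sum_j\Big(1-\sum_ip_{ij}\Big)\sigma_j'^2 .
\end{align*}
For $t=0$ this formula gives $\|\varphi-\varphi'\|^2$. The Lipschitz constant of $f$ on $\mathbb C$ is $\sup(|\partial f|+|\bar\partial f|)=\sqrt{1+t^2}+|t|\le\ee^{|t|}$. We compare the two formulas term by term.
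\end{proof}

\begin{proof}[Proof of Lemma \ref{Markov}]
With all powers taken on the supports, let
\[
f(z):=\tr\big(\rho_{123}^{1-z}\,\rho_{12}^z\,\rho_2^{-z}\,\rho_{23}^z\big).
\]
This function is entire and bounded on the strip $0\le\mathrm{Re}\,z\le1/2$. It satisfies $f(0)=1$ and $f'(0)=-I(X_1:X_3|X_2)$.

The flow $F_{123}^t$ acts by a unitary on the complement of $X_1X_2X_3$, and $F_{23}^{-t}$ does not change $\rho_2$. Therefore
\[
f(-\ii t)=\big\langle F_{12}^t\varphi,\,F_2^tF_{123}^tF_{23}^{-t}\varphi\big\rangle,\qquad\text{and so}\qquad1-\mathrm{Re}\,f(-\ii t)=\tfrac12\varepsilon(t)^2 .
\]
For $\mathrm{Re}\,z=1/2$, the Cauchy--Schwarz inequality and the partial traces over $X_1$ and $X_3$ give
\[
|f(z)|^2\le\tr\big(\rho_{12}\,\rho_2^{-z}\rho_{23}\,\rho_2^{-\bar z}\big)=\tr\big(\rho_2\,\rho_2^{-z}\rho_2\,\rho_2^{-\bar z}\big)=1 .
\]
So the bounded harmonic function $1-\mathrm{Re}\,f$ is non-negative on both boundary lines. We drop the line $\mathrm{Re}\,z=1/2$ from its Poisson integral. For $0<x<1/2$ this leaves
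\[
1-\mathrm{Re}\,f(x)\ge\int_{\mathbb R}\frac{\sin(2\pi x)}{\cosh(2\pi t)-\cos(2\pi x)}\,\frac{\varepsilon(t)^2}2\,\dd t .
\]
We divide by $x$, let $x\downarrow0$ and apply Fatou's lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} F.~Andersson, M.~Carlsson and K.-M.~Perfekt, \emph{Operator-Lipschitz estimates for the singular value functional calculus}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{AM} H.~Araki and H.~Moriya, \emph{Equilibrium statistical mechanics of fermion lattice systems}, Rev. Math. Phys. 15 (2003).

\bibitem{CP} R.~W.~Carey and J.~D.~Pincus, \emph{Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. 138 (1977).

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. 34 (1973).

\bibitem{DF} S.~Dutta and T.~Faulkner, \emph{A canonical purification for the entanglement wedge cross-section}, JHEP 03 (2021) 178.

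\bibitem{FZG} R.~Fan, P.~Zhang and Y.~Gu, \emph{Generalized real-space Chern number formula and entanglement Hamiltonian}, SciPost Phys. 15 (2023).

\bibitem{FPS} F.~Ferro, P.~Pfeiffer and W.~Spitzer, \emph{Entanglement entropy in the ground state of non-interacting massless Dirac fermions in dimension one}, arXiv preprint, April 2024.

\bibitem{HPS} P.~Hayden, O.~Parrikar and J.~Sorce, \emph{The Markov gap for geometric reflected entropy}, JHEP 10 (2021) 047.

\bibitem{HH} J.~W.~Helton and R.~E.~Howe, \emph{Integral operators: commutators, traces, index and homology}, in: Lecture Notes in Mathematics 345, Springer, 1973.

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde and A.~Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e 19 (2018).

\bibitem{KSKA} I.~H.~Kim, B.~Shi, K.~Kato and V.~V.~Albert, \emph{Chiral central charge from a single bulk wave function}, Phys. Rev. Lett. 128 (2022) 176402; arXiv:2110.06932.

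\bibitem{Kitaev} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys. 321 (2006).

\bibitem{LLAM} X.~Li, T.-C.~Lin, Y.~Alavirad and J.~McGreevy, \emph{Chiral gapped states are universally non-topological}, arXiv:2510.23720.

\bibitem{LLMS} X.~Li, T.-C.~Lin, J.~McGreevy and B.~Shi, \emph{Strict area law entanglement versus chirality}, arXiv:2408.10306.

\bibitem{LSKR} Y.~Liu, R.~Sohal, J.~Kudler-Flam and S.~Ryu, \emph{Multipartitioning topological phases by vertex states and quantum entanglement}, Phys. Rev. B 105 (2022) 115107.

\bibitem{SKK} B.~Shi, K.~Kato and I.~H.~Kim, \emph{Fusion rules from entanglement}, Ann. Phys. 418 (2020).

\bibitem{SZSMZ} K.~Siva, Y.~Zou, T.~Soejima, R.~S.~K.~Mong and M.~P.~Zaletel, \emph{A universal tripartite entanglement signature of ungappable edge states}, Phys. Rev. B 106 (2022) L041107; arXiv:2110.11965.

\bibitem{Wilde} M.~M.~Wilde, \emph{Recoverability in quantum information theory}, Proc. R. Soc. A 471 (2015).

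\bibitem{Yang} T.~H.~Yang, \emph{Modular commutator as a robust topological invariant and approximate Markovianity}, arXiv:2609.09019.

\bibitem{ZSSMZ} Y.~Zou, K.~Siva, T.~Soejima, R.~S.~K.~Mong and M.~P.~Zaletel, \emph{Universal tripartite entanglement in one-dimensional many-body systems}, Phys. Rev. Lett. 126 (2021) 120501.

\end{thebibliography}

\end{document}
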